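# A zigzag proof of the link pattern tower theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Qasimi and Stokman constructed a tower of link pattern modules over the extended affine Temperley–Lieb algebras and proved that it is nondegenerate when $v^2\ne t^{1/2}$. We give a short proof of this theorem. It resolves two crossings, evaluates one scalar and straightens one zigzag, and it produces explicit preimages. We also show that the condition on $v$ is necessary, and compute the cokernels when it fails.

## 1. Known results and what is new

Al Qasimi and Stokman [AS] study the Kauffman skein category of the annulus. Following Przytycki [P], they identify it with the affine Temperley–Lieb category of Graham and Lehrer [GL2]. They then use an arc insertion functor to construct the *link pattern tower* and prove its nondegeneracy [AS, Theorem 8.3]. This is the theorem we reprove, as Theorem 1 below.

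The connecting maps from even to odd size go back to Di Francesco, Zinn-Justin and Zuber [DZZ]. The insertion maps between the algebras also appear in [GS]. The tower is applied to quantum Knizhnik–Zamolodchikov equations in [ANS].

The simplest previous proof I know is the original one. It obtains the connecting maps from an eigenvector calculation for a $2\times2$ matrix. It then proves nondegeneracy in four steps:

1. Embed the matchmaker representation of the finite Temperley–Lieb algebra in the even and the odd modules.
2. Show, using Dyck paths, that the nested link pattern generates this representation.
3. Use rotations to deduce that nested patterns generate the affine modules.
4. Compute the action of the word $e_{k+1}\cdots e_{2k+1}$ on the image of a nested pattern.

**What is new.**

- All four steps are replaced by the zigzag identity (5), which gives a one-line formula for a preimage of any vector. The proof uses no basis, no presentation of the algebras, no auxiliary representation and no induction.
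- One scalar evaluation, (3), gives both the existence of the odd connecting maps and the condition for nondegeneracy.
- The condition is sharp. When it fails, every odd step has a cokernel whose dimension is a Catalan number (Proposition 3).

The two one-crossing identities (2), and the idea of checking existence in the smallest sizes, are from [AS]. We prove them here. The zigzag identity is standard. Collapsing a vector to a scalar and then attaching any desired diagram is a familiar device for cell modules [GL1, RS]. Our observation is that the insertion functor carries this device through the whole tower.

The proof of the theorem is Section 3. Section 4 is a supplement. It proves sharpness and, for completeness, the equivalence of categories [AS, Theorem 4.4]. For that equivalence I use the classical state sum and claim no simplification.

## 2. Definitions and statement

Fix $a,v\in\mathbb C^*$, where $a$ is the $t^{1/4}$ of [AS], and put
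$$\delta=-a^2-a^{-2},\qquad u=av+a^{-1}v^{-1}.$$

### The skein category

In the annulus $1\le|z|\le2$, fix a radial segment at an angle just below $2\pi$ and call it the *seam*. An $(m,n)$-diagram is a tangle diagram with $m$ endpoints on the inner circle and $n$ on the outer circle. Endpoints are numbered counterclockwise from the seam. Diagrams are taken up to planar isotopy. Endpoints may slide along the boundary without passing one another or the seam, which is equivalent to fixing them in standard positions as in [AS].

A crossing has two smoothings. In the *left* smoothing, one turns left on arriving along the lower strand. The other is the *right* smoothing. Let $S(m,n)$ be the vector space spanned by the $(m,n)$-diagrams modulo the local relations
$$\text{crossing}=a\,(\text{left smoothing})+a^{-1}(\text{right smoothing}),\qquad \text{small loop}=\delta .$$
The composite $TY$ is obtained by placing $Y$ inside $T$. The identity $1_n$ consists of $n$ radial strands.

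The algebra $E_n=S(n,n)$ is the extended affine Temperley–Lieb algebra. In [AS] it is identified with the algebra denoted $\mathrm{TL}_n$, and the modules and maps below are defined through that identification.

### Arc insertion

For a diagram $D$, let $I(D)$ be obtained by adding a radial strand just before the seam, passing under everything it meets. Its endpoints become the last ones on both circles.

This defines a linear map $S(m,n)\to S(m+1,n+1)$, by Kauffman's argument [K]. In a small disc, two opposite crossings are $ae+a^{-1}$ and $a^{-1}e+a$, where $e$ is the cup-cap and $e^2=\delta e$. Their product is $1$, which is the second Reidemeister move. A strand can therefore be slid beneath a crossing, since it can be slid beneath both smoothings. Hence isotoping $D$ over the new strand does not change $I(D)$. The relations are respected because their discs can be moved off that strand.

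The added strands join up under composition, so
$$I(TY)=I(T)I(Y),\qquad I(1_n)=1_{n+1}. \tag{1}$$

### The modules

We name six diagrams without crossings. When a circle has two endpoints, we draw them at angles $0$ and $\pi$.

| Diagram | Description |
|---|---|
| $X\in S(0,0)$ | one loop around the hole |
| $\rho\in S(1,1)$ | one strand making a full counterclockwise turn on its way out |
| $r\in S(2,2)$ | two strands, each making a counterclockwise half turn on its way out |
| $c_+\in S(0,2)$ | an arc joining the outer points through the upper half |
| $c_-\in S(0,2)$ | an arc joining the outer points through the lower half |
| $d\in S(2,0)$ | an arc joining the inner points through the upper half |

The inverse of $\rho$ is the full clockwise turn. Put
$$U=a\,c_++v\,c_-\in S(0,2).$$

The link pattern modules are
$$V_{2k}=\frac{S(0,2k)}{S(0,2k)(X-u)},\qquad V_{2k+1}=\frac{S(1,2k+1)}{S(1,2k+1)(\rho-v)} .$$
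These are the tensor products denoted $V_{2k}(u)$ and $V_{2k+1}(v)$ in [AS]. Write $[Y]$ for the class of $Y$. For $m\equiv n \pmod 2$, each $T\in S(m,n)$ gives a linear map $V_m\to V_n$ by $T[Y]=[TY]$. In particular, $V_n$ is an $E_n$-module.

**Theorem 1** ([AS, Theorem 8.3]).

(i) *There are unique linear maps $\phi_n:V_n\to V_{n+1}$, for $n\ge0$, such that*
$$\phi_{2k}[Y]=[I(Y)],\qquad \phi_{2k+1}[Z]=[I(Z)U]$$
*for $Y\in S(0,2k)$ and $Z\in S(1,2k+1)$. They are intertwiners: $\phi_n(Tx)=I(T)\phi_n(x)$ for $T\in E_n$ and $x\in V_n$.*

(ii) *The induced map*
$$\widehat\phi_n:E_{n+1}\otimes_{E_n}V_n\to V_{n+1},\qquad T\otimes x\mapsto T\phi_n(x),$$
*is surjective for all even $n$. If $v^2\neq a^2$, it is surjective for all $n$; that is, the tower is nondegenerate.*

## 3. Proof of Theorem 1

**Two crossings.** Each of $I(X)$ and $I(\rho)$ has one crossing, whose lower strand is radial. Travelling outward along that strand, a left turn leads counterclockwise.

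In $I(X)$, the left and right smoothings are therefore $\rho$ and $\rho^{-1}$. In $I(\rho)$, draw the radial strand at angle $\pi$. The left smoothing is $r$. The right smoothing joins the inner points through the upper half and the outer points through the lower half. Thus
$$I(X)=a\rho+a^{-1}\rho^{-1},\qquad I(\rho)=a\,r+a^{-1}c_-d. \tag{2}$$

**One scalar.** The loop $dc_+$ is contractible, and $dc_-=X$. Hence
$$d[U]=\lambda[1_0],\qquad\text{where }\ \lambda=a\delta+vu=a(v^2-a^2). \tag{3}$$

**Proof of (i).** The half turn exchanges the two arcs: $rc_\pm=c_\mp$. So (2) and (3) give
$$
\begin{aligned}
I(X)[1_1]&=(av+a^{-1}v^{-1})[1_1]=u[1_1],\\
I(\rho)[U]&=a^2[c_-]+av[c_+]+(v^2-a^2)[c_-]=v[U].
\end{aligned}\tag{4}
$$
By (1) and (4), the map $Y\mapsto I(Y)[1_1]$ kills $S(0,2k)(X-u)$, and the map $Z\mapsto I(Z)[U]$ kills $S(1,2k+1)(\rho-v)$. So the maps $\phi_n$ exist. Their formulas determine them, and they are intertwiners by (1).

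**Proof of (ii).** Fix $k\ge0$. Draw the following two diagrams without crossings and away from the seam.

- $C\in S(0,2k)$ joins the outer points in the pairs $(1,2),(3,4),\dots,(2k-1,2k)$.
- $P\in S(2k+1,1)$ joins the inner points in the pairs $(2,3),(4,5),\dots,(2k,2k+1)$, and joins inner point $1$ to the outer point.

Put $J=I(C)\in S(1,2k+1)$. Here is $PJ$ for $k=2$, cut open along the seam:

```
     outer circle
   |
   |    ___     ___       P
   |   |   |   |   |
   1   2   3   4   5
   |___|   |___|   |      J
                   |
     inner circle
```

For every $k$, the diagram $PJ$ is a single arc passing through the points $2k+1,2k,\dots,1$ in turn. It has no crossings and misses the seam. Therefore
$$PJ=1_1. \tag{5}$$

For any $Z\in S(1,2k+1)$, we have $ZP\in E_{2k+1}$ and
$$\widehat\phi_{2k}\bigl(ZP\otimes[C]\bigr)=[ZPJ]=[Z].$$
So $\widehat\phi_{2k}$ is surjective.

For any $Y\in S(0,2k+2)$, we have $Y\,d\,I(P)\in E_{2k+2}$. By (1), (5) and (3),
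$$\widehat\phi_{2k+1}\bigl(Y\,d\,I(P)\otimes[J]\bigr)=Y\,d\,I(PJ)[U]=Y\,d\,[U]=\lambda[Y].$$
So $\widehat\phi_{2k+1}$ is surjective whenever $\lambda=a(v^2-a^2)\ne0$. ∎

**Remark.** We never divided by $\delta$ or $u$, so vanishing loop weights and roots of unity need no separate treatment. The proof works over any commutative ring in which $a$ and $v$ are units. In that generality it shows that $\widehat\phi_{2k}$ is surjective and that $v^2-a^2$ annihilates the cokernel of $\widehat\phi_{2k+1}$.

## 4. Supplement: the condition is sharp

Nothing in this section is needed for Theorem 1. Call a diagram *reduced* if it has no crossings and no contractible loops.

**Lemma 2** (Kauffman [K], Przytycki [P]). *In the annulus or the disc, with given endpoints, the isotopy classes of reduced diagrams form a basis of the skein space.*

*Proof.* A *state* $\sigma$ of a diagram $D$ is a choice of smoothing at each crossing. Suppose that $\sigma$ has $p(\sigma)$ left smoothings and $q(\sigma)$ right smoothings, and that the smoothed diagram has $\ell(\sigma)$ contractible loops. Let $D_\sigma$ be the reduced diagram left after deleting those loops. In the free vector space on reduced diagrams, set
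$$\langle D\rangle=\sum_\sigma a^{p(\sigma)-q(\sigma)}\,\delta^{\ell(\sigma)}D_\sigma .$$

This sum is invariant under planar isotopy. Splitting it according to the smoothing at one crossing gives the crossing relation. Adding a small loop multiplies it by $\delta$. So it defines a linear map on the skein space. This map fixes each reduced diagram, so the reduced diagrams are linearly independent. They span because the relations remove all crossings and then all contractible loops. ∎

Morphisms in the affine Temperley–Lieb category are, by definition, formal linear combinations of reduced annular diagrams. They are composed by stacking and replacing contractible loops by $\delta$. Lemma 2 therefore says that the natural functor from that category to the skein category is an isomorphism. This is [AS, Theorem 4.4].

**Proposition 3.** *If $v^2=a^2$, then for every $k\geq0$,*
$$\dim\operatorname{coker}\widehat\phi_{2k+1}=\frac1{k+2}\binom{2k+2}{k+1}.$$
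*Consequently the tower is nondegenerate if and only if $v^2\ne a^2$.*

*Proof.* Put $n=2k+2$ and $s=-v/a\in\{1,-1\}$. Then $u=s\delta$ and $U=a(c_+-s\,c_-)$.

The image of $\widehat\phi_{2k+1}$ is contained in $S(2,n)[U]$ by definition. It equals this space because, for $T\in S(2,n)$, identity (5) gives
$$T[U]=\widehat\phi_{2k+1}\bigl(T\,I(P)\otimes[J]\bigr).$$
So the cokernel $Q$ is the quotient of $V_n$ by the relations
$$[Tc_-]=s\,[Tc_+]\qquad (T\in S(2,n)). \tag{6}$$

Let $\mathcal B$ be the set of reduced $(0,n)$-diagrams that miss the seam. These correspond to the noncrossing perfect matchings of $n$ points, so their number is the stated Catalan number. We show that $\mathcal B$ gives a basis of $Q$. For a diagram $D$ transverse to the seam, let $\nu(D)$ be the number of its intersections with the seam.

*Spanning.* Diagrams without crossings span $Q$. Let $D$ be one with $\nu(D)>0$. Take a thin neighbourhood of the inner circle together with the part of the seam leading to the innermost intersection. This neighbourhood is an annulus, and it meets $D$ in one short arc crossing the seam.

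Thus $D=Tc_-$, where $T$ has no crossings and $\nu(Tc_+)=\nu(D)-1$. By (6) and induction, $D$ is a multiple in $Q$ of a diagram that has no crossings and misses the seam. Any loops in that diagram are contractible and can be removed.

*Independence.* Let $W$ be the skein space of the disc with $n$ endpoints. For a $(0,n)$-diagram $D$, let $\overline D\in W$ be obtained by filling in the hole, and put
$$f(D)=s^{\nu(D)}\,\overline D .$$
The parity of $\nu(D)$ is an isotopy invariant, and the disc of a skein relation can be moved off the seam. So $f$ defines a linear map $S(0,n)\to W$. It satisfies
$$f(YX)=s\delta f(Y)=u\,f(Y),\qquad f(Tc_-)=s\,f(Tc_+),$$
and therefore descends to $Q$. It sends $\mathcal B$ bijectively to the basis of $W$ given by Lemma 2. ∎

Up to the sign $s$, the module $Q$ is the well-known link state module with identified connectivities; see, for example, [MPL, §2.3.2]. Proposition 3 identifies it as the exact obstruction to nondegeneracy.
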